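# Minimal photon number for loss-limited phase sensitivity in the dark port of a two-path interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the number of photons needed to approach the loss limit of a high-intensity interferometer by photon counting obeys a sharp law. For detectors of efficiency $\eta$, the Fisher information on the field displacement in the dark port cannot exceed $4\kappa$, where $\kappa=\eta/(1-\eta)$. We find that $\kappa/\delta^2$ photons on the detectors are necessary and sufficient, to leading order, to come within a fraction $\delta$ of this value. Necessity holds for all input states, local oscillators, entangled ancillas and number-conserving measurements. The limit is reached by a binomial state with a single detector, and also by balanced detection with a squeezed local oscillator. In contrast, the best Gaussian input with a single detector requires $27\kappa^3/(32\delta^3)$ photons, even if the complete photon number distribution is used. For squeezed vacuum we also bound the Fisher information from both sides at every loss and bias. These bounds show that loss changes the known transition of the dark port statistics from the third to the second power of the squeezing factor.

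## I. Introduction

Squeezed vacuum in the unused input of an interferometer improves its phase sensitivity [1], and ideal photon counting can extract all of the improvement [2,3]. Wu, Toda and Hofmann [4] showed that at high intensity it is enough to count the few photons in the dark output port. They also found that this readout is fragile. An approximate analysis for small losses revealed dips in the Fisher information, which fade only when the bias displacement exceeds a value proportional to $e^{3r}$, where $r$ is the squeezing parameter. A large bias, however, sends many photons to the detector. It is therefore natural to ask how many photons an inefficient detector must receive to reach a given sensitivity, and whether squeezed vacuum is then the right input.

Existing results do not settle this question. The quantum limit under loss is known for unrestricted measurements, and squeezed vacuum attains it with ideal homodyne detection [5,6]. That limit does not count the photons of the local oscillator. Finite number resolution was studied in Ref. [7], and the optimal single-port readout of a lossless interferometer in Ref. [8]. A recent numerical optimization found that non-Gaussian inputs help when there is phase noise, while squeezed vacuum remains optimal for loss alone [9]. Finite local oscillators limit the accuracy of quadrature measurements [10], as expected from the Wigner–Araki–Yanase theorem [11,12], but these results concern the approximation of a given measurement. The closest analogue of our limit is the relative correction of order $N^{-1/2}$ found for lossy phase estimation with $N$ photons inside the interferometer [13]. Here the light inside is arbitrarily bright, and the constraint applies to the detectors.

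In the following we solve this problem to leading order, with explicit error bounds. Section II defines the problem and states the results. Section III bounds the Fisher information of Gaussian states at arbitrary loss, and Section IV derives their cubic photon cost. Section V establishes the limit for arbitrary inputs and receivers. Section VI gives two schemes that achieve it, and Section VII summarizes the consequences.

## II. Phase estimation with a fixed number of photons on the detectors

We use the high-intensity limit of Ref. [4]. For a bright input of amplitude $\alpha$, a small phase $\varphi$ acts on the dark port mode $a_0=X+iY$ as the displacement

$$
D(x)=\exp[x(a_0^\dagger-a_0)],\qquad x=\alpha\varphi/2 .
\tag{1}
$$

The vacuum has quadrature variance $1/4$. If $I_F$ is the Fisher information on $x$, the information on $\varphi$ is $\alpha^2I_F/4$.

The detectors have efficiency $0<\eta<1$, and we write $\epsilon=1-\eta$ and $\kappa=\eta/\epsilon$. After loss, a squeezed vacuum has the quantum Fisher information

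$$
\mathcal H_F=\frac{4\eta}{\eta e^{-2r}+\epsilon}.
\tag{2}
$$

No probe with the same mean photon number $\sinh^2r$ does better [6]. The loss limit is thus $4\kappa$, and we describe a scheme by its relative deficit

$$
\delta=1-\frac{I_F}{4\kappa}.
\tag{3}
$$

Besides $a_0$, the receiver may use any finite number of reference modes $a_1,\dots,a_K$, such as local oscillators. It may also use an ideal ancilla. The joint input state is arbitrary. All modes $a_j$ suffer the loss $\epsilon$, and the measurement operators must commute with the total number $\hat m$ of surviving photons. We call such a receiver *number-conserving*. The class includes every passive network followed by photon-number-resolving detectors (PNRDs) of efficiency $\eta$, with or without feed-forward, since uniform loss commutes with the network.

The resource is the photon number $\hat n=\sum_ja_j^\dagger a_j$ at the operating point, before loss and including the bias. Let $\delta_{\rm opt}(N)$ be the infimum of the deficit over all such schemes with $\langle\hat n\rangle\le N$. Our main result is that, for all $N>0$ and all $\eta$,

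$$
\boxed{\;\sqrt{\frac{\kappa}{N+1}}-\frac{3\kappa+11}{N+1}\;\le\;\delta_{\rm opt}(N)\;\le\;\sqrt{\frac{\kappa}{N}}+\frac{7\kappa}{N}\;}
\tag{4}
$$

Let $N_{\rm opt}(\delta)$ be the photon number needed for a deficit of at most $\delta$. Let $N_G(\delta)$ be the same quantity for a single-mode Gaussian input and one PNRD, the class containing the scheme of Ref. [4]. We will show that, as $\delta\to0$,

$$
N_{\rm opt}=\frac{\kappa}{\delta^2}\,[1+O(\delta)],\qquad
N_G=\frac{27\kappa^3}{32\,\delta^3}\,[1+O(\sqrt\delta)] .
\tag{5}
$$

The first relation follows from Eq. (4), because $\delta_{\rm opt}$ is nonincreasing in $N$. The error constants are uniform for $\eta\ge1/2$, and both relations also hold at any fixed smaller $\eta$. For comparison, Eq. (2) gives $N\simeq\kappa/(4\delta)$ when the measurement is unrestricted.

Two elementary tools are needed. For upper bounds on $I_F$, we use

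$$
I_F=\sup_f\left[\,2\,\partial_x\overline f-\overline{f^2}\,\right]\le\sup_f\frac{(\partial_x\overline f)^2}{\overline{f^2}},
\tag{6}
$$

where $f$ is a real function of the outcome and bars denote averages. This follows by maximizing $2f\partial_xP-f^2P$ for each outcome of probability $P$. Recording $m$ as well cannot reduce the information. By truncation, we may therefore take $f$ bounded and zero above some value of $m$.

For lower bounds on $I_F$, we use an average count. Let $S$ be the photon number at one detector, or the difference between two detectors, before loss. Suppose that $\langle\hat n\rangle=N$ and $\partial_x\langle S\rangle=2\beta$, with $\beta^2\le N$. Loss changes the mean to $\eta\langle S\rangle$ and the variance to $\eta^2\Delta S^2+\eta\epsilon N$. The Cramér–Rao inequality then gives

$$
I_F\ge I_{\rm avg}=\frac{4\kappa\beta^2}{N+\kappa\Delta S^2},\qquad
\delta\le\frac{N-\beta^2}{N}+\frac{\kappa\,\Delta S^2}{N}.
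\tag{7}
$$

## III. Fisher information of Gaussian states in a lossy PNRD

In this section we bound the information available to any estimator without evaluating the photon number distribution. The method combines an expansion of the Bhattacharyya type [14] with the rotational symmetry of photon counting.

Let the Gaussian state after loss have principal quadratures $R_1,R_2$, with variances $V_1\le V_2$ and means $d_1,d_2$. Its purity is $t=1/(4\sqrt{V_1V_2})$. It can be represented by two modes $b_\pm$ in the vacuum, with

$$
\begin{aligned}
R_1-d_1&=\sqrt{V_1/2}\,\big[\sqrt{1+t}\,(b_++b_+^\dagger)+\sqrt{1-t}\,(b_-+b_-^\dagger)\big],\\
R_2-d_2&=-i\sqrt{V_2/2}\,\big[\sqrt{1+t}\,(b_+-b_+^\dagger)-\sqrt{1-t}\,(b_--b_-^\dagger)\big].
\end{aligned}
\tag{8}
$$

These operators have the required covariance and satisfy $[R_1,R_2]=i/2$.

For an estimator $f(\hat m)$ of finite support, let $F(d_1,d_2)=\langle f\rangle$ at fixed covariance. Subscripts on $F$ denote derivatives with respect to $d_1$ and $d_2$. Put $\partial=\sqrt{V_1}\,\partial_1+i\sqrt{V_2}\,\partial_2$. Commutators with $b_+$ and $b_-$ act on the Weyl symbol of $f$ as $\sqrt{(1+t)/2}\,\partial$ and $\sqrt{(1-t)/2}\,\bar\partial$, respectively. Expanding $f|0,0\rangle$ in the number basis of $b_\pm$ therefore gives

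$$
\langle f^2\rangle=\sum_{j,l\ge0}\frac{(1+t)^j(1-t)^l}{2^{j+l}\,j!\,l!}\,\big|\partial^j\bar\partial^{\,l}F\big|^2 .
\tag{9}
$$

Since $F$ is real, the weights $(1+t)^j(1-t)^l$ can be symmetrized in $j$ and $l$. They become $1$ in first order, $1\pm t^2$ in second order, and $1+3t^2$ or $1-t^2$ in third order. With unit weights, the terms of order $k$ sum to $\sum_{j+l=k}V_1^jV_2^l(\partial_1^j\partial_2^lF)^2/(j!\,l!)$, which is the same tensor norm in a real basis. Dropping nonnegative terms, we obtain

$$
\langle f^2\rangle\ge V_1F_1^2+E,\qquad E\ge V_2F_2^2,\qquad E\ge(1-t^2)W,
\tag{10}
$$

where $E=t^2V_2F_2^2+(1-t^2)W$ and

$$
W=V_2F_2^2+V_1V_2F_{12}^2+\tfrac12V_2^2F_{22}^2+\tfrac12V_1V_2^2F_{122}^2 .
\tag{11}
$$

The Weyl symbol $f_W(z_1,z_2)$ of $f(\hat m)$ is a radial Schwartz function, so $(z_1\partial_2-z_2\partial_1)f_W=0$. We average this identity over the Gaussian Wigner function and integrate by parts. With $\Delta V=V_2-V_1$, the result is

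$$
d_2F_1=d_1F_2-\Delta V\,F_{12}.
\tag{12}
$$

This holds for all means. Its derivative with respect to $d_2$ is

$$
F_1=d_1F_{22}-\Delta V\,F_{122}-d_2F_{12}.
\tag{13}
$$

Thus an estimator cannot respond to a displacement without also having higher-order responses, and these add noise.

Define $\Lambda^2=d_1^2+\Delta V^2/V_1$. The Cauchy–Schwarz inequality gives

$$
|d_1F_{22}-\Delta VF_{122}|\le\frac{\Lambda\sqrt{2W}}{V_2},\qquad
|d_2F_1|\le\Lambda\sqrt{\frac W{V_2}},\qquad
|F_{12}|\le\sqrt{\frac W{V_1V_2}},
\tag{14}
$$

where the second bound uses Eq. (12).

We first apply these bounds to the displaced squeezed vacuum of Ref. [4]. In that case $d_1=\sqrt\eta\,x$, $d_2=0$, $V_{1,2}=(\eta e^{\mp2r}+\epsilon)/4$ and $\mathcal H_F=\eta/V_1$. The signal is $\partial_x\overline f=\sqrt\eta F_1$, and Eqs. (13) and (14) give $W\ge V_2^2F_1^2/(2\Lambda^2)$. Introduce the displacement scale

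$$
\chi_\epsilon^2=\frac{V_2^2}{2\eta V_1}=\frac{(\eta e^{2r}+\epsilon)^2}{8\eta\,(\eta e^{-2r}+\epsilon)},
\tag{15}
$$

so that $\Lambda^2\le\eta(x^2+2\chi_\epsilon^2)$. Equations (6) and (10) now bound $I_F$ from above. The average count bounds it from below, since its variance is $4\eta x^2V_1+2V_1^2+2V_2^2-1/4$ and $V_1\le1/4$. For every $x\ne0$, $r\ge0$ and $\eta$, we find

$$
(1-t^2)\,\frac{\chi_\epsilon^2}{x^2+2\chi_\epsilon^2}\;\le\;\frac{\mathcal H_F}{I_F}-1\;\le\;\frac{\chi_\epsilon^2}{x^2},
\qquad t^2=\frac1{1+4\eta\epsilon\sinh^2r}.
\tag{16}
$$

Equation (16) extends the analysis of Ref. [4] in three ways.

First, for $r>0$ a lossy PNRD does not reach the quantum Cramér–Rao bound at any finite bias, including biases between the dips.

Second, the limit of $I_F$ at large bias is $\mathcal H_F$. The asymptote used in Ref. [4] equals $\mathcal H_F/t$, so it is accurate only for $\epsilon\sinh^2r\ll1$.

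Third, the transition depends on loss. For strong squeezing with $\epsilon e^{2r}\ll1$, we recover $\chi_\epsilon\simeq e^{3r}/\sqrt8$. For $r\to\infty$ at fixed loss, we find instead $\chi_\epsilon\simeq\sqrt{\kappa/8}\,e^{2r}$. In this limit $t\to0$, so the two sides of Eq. (16) agree for $x\gg\chi_\epsilon$. The complete photon number distribution then does not even improve the leading correction to the average count.

## IV. Photon number required by Gaussian inputs

We now allow any single-mode Gaussian state, including mixed states, rotated squeezing and arbitrary bias. Put $\theta=V_2/(\Lambda\sqrt{V_1})$. We may assume $\Lambda>0$, since for $\Lambda=0$ Eqs. (12) and (13) force $F_1=F_2=0$ if $d_2=0$, and the bound below holds with $\theta=\infty$ otherwise.

For $F_1\neq0$, write $W=wV_1F_1^2$. Multiplying Eq. (13) by $F_1$ and using Eq. (14) gives $w+\sqrt{2w}\ge\theta$. It follows that

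$$
w\ge\frac{\theta^2}{1+\theta+\sqrt{1+2\theta}}\ge\frac{\theta^2}{2(1+\theta)}.
\tag{17}
$$

For any direction of the signal, $(\partial_x\overline f)^2\le\eta(F_1^2+F_2^2)\le\eta(F_1^2+E/V_2)$. The ratio of this expression to $V_1F_1^2+E$ is nonincreasing in $E$. Hence

$$
I_F\le\frac{\eta}{V_1}\,\frac{1+gV_1/V_2}{1+g},\qquad g=(1-t^2)\frac{\theta^2}{2(1+\theta)}.
\tag{18}
$$

The case $F_1=0$ gives at most $\eta/V_2$ and is covered by the same bound. So is the case $\Lambda=0$, where $V_1=V_2$ and the bound is $\eta/V_1$.

Let $v$ be the smaller quadrature variance before loss, and put $h=4\kappa v$. The uncertainty relation bounds the larger variance by $1/(16v)$ from below, so that

$$
V_1=\frac\epsilon4(1+h),\qquad V_2\ge\frac{\eta\kappa}{4h},\qquad
\frac{V_1}{V_2}\le\frac{h(1+h)}{\kappa^2},\qquad t^2\le\frac h{\eta^2}.
\tag{19}
$$

Suppose that the deficit is at most $\delta$. Equation (18) becomes

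$$
1-\delta\le\frac1{1+h}\left[1-\frac{g\,(1-V_1/V_2)}{1+g}\right].
\tag{20}
$$

The bracket is at most one, so $h\le\delta/(1-\delta)$. By Eq. (19), $V_1/V_2$ and $t^2$ are then $O(\delta)$. Equation (20) next gives $g=O(\delta)$, and hence $\theta=O(\sqrt\delta)$. Expanding it yields

$$
h+\tfrac12\theta^2\le\delta\,[1+O(\sqrt\delta)].
\tag{21}
$$

The photon number enters through $d_1^2\le\eta N$. Together with Eq. (19), this gives

$$
\frac1{\theta^2}=\frac{V_1d_1^2+\Delta V^2}{V_2^2}\le1+\frac{4h^2(1+h)N}{\kappa^3}.
\tag{22}
$$

By the inequality of arithmetic and geometric means, $4h^2\theta^2\le\frac{32}{27}(h+\theta^2/2)^3$. Therefore

$$
N\ge\frac{\kappa^3(1-\theta^2)}{4h^2\theta^2(1+h)}\ge\frac{27\kappa^3}{32\,\delta^3}\,[1-O(\sqrt\delta)].
\tag{23}
$$

A displaced squeezed vacuum attains this value. It has $\beta=x$, $N=x^2+\sinh^2r$ and $\Delta n^2=x^2e^{-2r}+\frac12\sinh^22r$. Put $v_0=e^{2r}/4$ and choose $v_0=(N/16)^{1/3}$, with $N\ge1/4$. Equation (7) gives

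$$
\delta\le\frac{\kappa}{4v_0}+\frac{2\kappa v_0^2}{N}+\frac{v_0}N=\frac{3\kappa}{2(4N)^{1/3}}+\frac1{(4N)^{2/3}}.
\tag{24}
$$

This proves the second relation in Eq. (5). The optimization in Eq. (24) is the familiar one behind the minimal number variance, of order $N^{2/3}$, of displaced squeezed states [15]. What Eq. (23) adds is that no other Gaussian state and no use of the resolved photon numbers can improve its leading term.

## V. Limit of sensitivity for arbitrary inputs and receivers

In this section we prove the lower bound in Eq. (4). We first turn the deficit into a sum of squares. We then combine two commutator identities, which express the two costs of a large variance and a small variance of the conjugate quadrature.

Let $\psi$ be the state at the operating point, with any purifying system included in the ancilla. For measurement operators $\Pi_i$, put $\hat f=\sum_if_i\Pi_i$. This operator is bounded, Hermitian and commutes with $\hat m$, and it satisfies $\langle\hat f^2\rangle\le\overline{f^2}$.

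We describe loss by vacuum modes $b_j$. The detected modes are $\sqrt\eta\,a_j+\sqrt\epsilon\,b_j$, and the lost modes are $\sqrt\epsilon\,a_j-\sqrt\eta\,b_j$. Define

$$
u=\frac1{2\kappa}\langle0_b|\hat f|0_b\rangle,\qquad A_j=[a_j,u].
\tag{25}
$$

The operator $u$ is Hermitian and commutes with $\hat n$. Because $\hat f$ vanishes above a cutoff, the norm of $u$ in the $n$-photon sector decays exponentially with $n$. All products of $u$ with polynomials in the mode operators are therefore bounded.

Since $\hat f$ commutes with the lost modes, $[b_j,\hat f]=\kappa^{-1/2}[a_j,\hat f]$. Expanding $\hat f|\psi,0_b\rangle$ in the number basis of the $b_j$ gives

$$
\frac{\langle\hat f^2\rangle}{4\kappa}=\kappa\|u\psi\|^2+\sum_j\|A_j\psi\|^2+\frac1{2\kappa}\sum_{i,j}\big\|[a_i,A_j]\psi\big\|^2+\dots,
\tag{26}
$$

where all omitted terms are nonnegative. Equation (1) gives $\partial_x\overline f=4\kappa\,\mathrm{Re}\langle A_0\rangle$. Inserting both expressions in Eq. (6), we obtain

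$$
\delta\ge\inf_uQ,\qquad Q=\kappa\|u\psi\|^2+\|y\|^2+\frac{\|z\|^2}{2\kappa}.
\tag{27}
$$

Here $y_0=\psi-A_0\psi$, $y_j=-A_j\psi$ for $j\ge1$, and $z_j=[a_0,A_j]\psi$. The norms of $y$ and $z$ include the sum over $j$.

The left side of Eq. (4) is less than one, so we may assume $Q\le1$. Then $\sum_j\|A_j\psi\|^2\le(1+\|y\|)^2\le4$. We write $(\phi,\phi')=\mathrm{Re}\langle\phi|\phi'\rangle$.

To treat all photon number distributions at once, we introduce a weight. Put

$$
L=N+1,\qquad\mu=\frac3{2\sqrt L},\qquad\omega(n)=\min\{\mu,(n+1)^{-1/2}\},
\tag{28}
$$

with $\omega(n)=\omega(0)$ for negative $n$. The operators $\omega=\omega(\hat n)$ and $\omega_-=\omega(\hat n-1)$ satisfy

$$
\omega\le\omega_-\le\mu,\qquad
\hat n\,\omega_-^2\le(\hat n+1)\,\omega^2\le1,\qquad
\sqrt{\hat n+1}\,(\omega_--\omega)\le\mu^2 .
\tag{29}
$$

In the last inequality, the left side vanishes unless $n\ge1$ and $n+1>\mu^{-2}$. In that case it is at most $\sqrt{1+1/n}-1\le1/(n+1)$.

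The tangent line $L^{-1/2}[3/2-(n+1)/(2L)]$ lies below both entries of the minimum in Eq. (28). Consequently, $\langle\hat n\rangle\le N$ implies

$$
\langle\omega\rangle\ge L^{-1/2}.
\tag{30}
$$

Define $T_j=\omega a_j$, $T=T_0$, $\gamma=(T^\dagger-T)\psi$ and $\Gamma=\|\gamma\|^2$. From Eq. (29) and $a_0^\dagger a_0\le\hat n$,

$$
\sum_jT_j^\dagger T_j=\hat n\,\omega_-^2\le1,\qquad
0\le[T,T^\dagger]=\omega^2-a_0^\dagger a_0(\omega_-^2-\omega^2)\le\mu^2 .
\tag{31}
$$

The first identity is $[T,u]=\omega A_0$. The real part of its expectation value gives

$$
\langle\omega\rangle=(\gamma,u\psi)+(\omega\psi,y_0).
\tag{32}
$$

This is an uncertainty relation. A small error $\|u\psi\|$ requires a large $\Gamma$.

The second identity shows that a large $\Gamma$ also has a cost. Because $u$ conserves photon number, the operator

$$
G=\sum_ja_j^\dagger A_j=\hat nu-\sum_ja_j^\dagger ua_j
\tag{33}
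$$

is Hermitian and commutes with $\hat n$. Since $\sum_jT_j^\dagger A_j=\omega_-G$, we have

$$
\sum_j(T_j\gamma,A_j\psi)=(\gamma,\omega_-G\psi)=\mathrm{Re}\big\langle[T,\omega_-G]\big\rangle .
\tag{34}
$$

Using $a_0\omega_-=\omega a_0$, the commutator is

$$
[T,\omega_-G]=\omega\omega_-A_0+\omega\omega_-\sum_ja_j^\dagger[a_0,A_j]-(\omega_--\omega)TG .
\tag{35}
$$

We bound the expectation values of the three terms with Eq. (29) and the Cauchy–Schwarz inequality. The first is at most $2\mu^2$ in modulus. The second is at most $\langle\hat n\,\omega^2\omega_-^2\rangle^{1/2}\|z\|\le\mu\|z\|$. The third is at most

$$
2\,\big\|\hat n^{1/2}T^\dagger(\omega_--\omega)\psi\big\|=2\,\big\|T^\dagger\sqrt{\hat n+1}\,(\omega_--\omega)\psi\big\|\le2\mu^2 .
\tag{36}
$$

The left side of Eq. (34) equals $(T\gamma,\psi)-\sum_j(T_j\gamma,y_j)$. Moreover, $2(T\gamma,\psi)=\Gamma+\langle[T,T^\dagger]\rangle\ge\Gamma$. It follows that

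$$
\frac\Gamma2\le\sum_j(T_j\gamma,y_j)+\mu\|z\|+4\mu^2 .
\tag{37}
$$

To combine Eqs. (32) and (37), we need the overlap of the two vectors that multiply $y_0$. From $T^\dagger\omega=\omega_-T^\dagger$ and $2T^\dagger\psi=\gamma+(T^\dagger+T)\psi$, we find

$$
2(\omega\psi,T\gamma)=(\gamma,\omega_-\gamma)+\langle T\omega_-T^\dagger-T^\dagger\omega_-T\rangle\le\mu\Gamma+\mu^3 .
\tag{38}
$$

The inequality uses $T\omega_-T^\dagger=\omega TT^\dagger$, then $T^\dagger\omega_-T=\omega(\hat n-2)T^\dagger T\ge\omega T^\dagger T$, and finally Eq. (31).

We now multiply Eq. (32) by $\sqrt\kappa$ and add Eq. (37). The Cauchy–Schwarz inequality for the three terms of $Q$ gives

$$
\sqrt\kappa\,\langle\omega\rangle+\frac\Gamma2-4\mu^2\le\sqrt{QZ},
\tag{39}
$$

where

$$
\begin{aligned}
Z&=\Gamma+\|\sqrt\kappa\,\omega\psi+T\gamma\|^2+\sum_{j\ge1}\|T_j\gamma\|^2+2\kappa\mu^2\\
&\le\tau\Gamma+3\kappa\mu^2+\sqrt\kappa\,\mu^3,\qquad\tau=2+\sqrt\kappa\,\mu .
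\end{aligned}
\tag{40}
$$

In the estimate $\sqrt{QZ}\le\tau Q/2+Z/(2\tau)$, the contribution of $\Gamma$ is exactly $\Gamma/2$. The unknown quantity $\Gamma$ therefore cancels from Eq. (39), leaving

$$
\frac\tau2\,Q\ge\sqrt\kappa\,\langle\omega\rangle-\frac34\kappa\mu^2-\frac92\mu^2 .
\tag{41}
$$

Finally, we insert Eq. (30), use $1-\frac34\sqrt{\kappa/L}\le2/\tau\le1$, and obtain

$$
Q\ge\sqrt{\frac\kappa L}-\frac{39\kappa}{16L}-\frac{81}{8L}.
\tag{42}
$$

This proves the lower bound in Eq. (4). The bound does not depend on the number of reference modes or on the size of the ancilla.

## VI. Input states that achieve the limit

The term $2\kappa v_0^2/N$ in Eq. (24) has a geometric origin. A squeezed state extends along a straight line in phase space, whereas the lines of constant photon number are circles. States that follow a circle are known to have much lower number noise [16]. We show that the binomial states of Ref. [17] remove this term and reach the general limit with a single detector.

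Put $\lambda_0=\frac12\sqrt{N/\kappa}$, $M=\lceil N+\lambda_0\rceil$, $q=N/M$ and $\lambda=M-N$, so that $\lambda_0\le\lambda<\lambda_0+1$. At the operating point, take the state

$$
|\psi\rangle=\sum_{n=0}^M\sqrt{\binom Mnq^n(1-q)^{M-n}}\;|n\rangle .
\tag{43}
$$

It has mean photon number $N$ and variance $\Delta n^2=\lambda q\le\lambda$. The variable $l=M-n$ is binomial with mean $\lambda$. Successive amplitudes obey $\sqrt{n+1}\,\psi_{n+1}=\sqrt{Nl/\lambda}\;\psi_n$. Hence $\beta=\langle X\rangle=\sqrt{N/\lambda}\;\mathbb E\sqrt l$, or

$$
\frac{N-\beta^2}N=\frac{\operatorname{Var}\sqrt l}\lambda .
\tag{44}
$$

The Efron–Stein inequality [18] bounds the variance of a function of independent variables by the sum of its mean conditional variances in each variable. Applied to the $M$ binary trials, it gives

$$
\operatorname{Var}\sqrt l\le\lambda q\;\mathbb E\big(\sqrt{l'+1}-\sqrt{l'}\big)^2,
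\tag{45}
$$

where $l'$ is binomial with $M-1$ trials and probability $1-q$. For each integer $l'\ge0$,

$$
\big(\sqrt{l'+1}-\sqrt{l'}\big)^2\le\frac1{4l'+1}\le\frac1{4(l'+1)}+\frac3{2(l'+1)(l'+2)}.
\tag{46}
$$

Shifting the binomial sums gives $\mathbb E[1/(l'+1)]\le1/\lambda$ and $\mathbb E[1/((l'+1)(l'+2))]\le1/\lambda^2$. Therefore $\operatorname{Var}\sqrt l\le1/4+3/(2\lambda)$, and Eq. (7) yields

$$
\delta\le\frac1{4\lambda}+\frac3{2\lambda^2}+\frac{\kappa\lambda}N\le\sqrt{\frac\kappa N}+\frac{7\kappa}N .
\tag{47}
$$

This completes the proof of Eq. (4). The state to be injected is $D(-\beta)|\psi\rangle$, and the bias is $x=\beta$. The injected state contains only $N-\beta^2\le\frac12\sqrt{\kappa N}+6\kappa$ photons, and the remainder is supplied by the bright field. The estimator is the average count.

The same leading term can be reached with Gaussian states if a second mode is available. Take a squeezed vacuum in the dark port, with $\Delta Y_0^2=v_0$ and no bias. Mix it on a balanced beam splitter with a local oscillator of real amplitude $\beta$ that is phase squeezed, with $\Delta X_1^2=v_1$ and $\Delta Y_1^2=1/(16v_1)$. Two squeezed inputs and nonclassical local oscillators have been considered before [15,19]. Here we show that this arrangement is optimal to leading order.

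The count difference is $S=2(X_0X_1+Y_0Y_1)$, and $\partial_x\langle S\rangle=2\beta$. For $v_0,v_1\ge1/4$ we have $N-\beta^2\le v_0+v_1$ and $\beta^2+v_1\le N+1/2$. It follows that

$$
\Delta S^2=\frac{\beta^2+v_1}{4v_0}+\frac{v_0}{4v_1}-\frac12\le\frac N{4v_0}+\frac{v_0}{4v_1}.
\tag{48}
$$

For $N\ge\kappa\ge1$, choose $v_0=\frac12\sqrt{\kappa N}$ and $v_1=\frac12\sqrt{\kappa v_0}$, and assign the remaining photons to $\beta^2$. Equation (7) gives

$$
\delta\le\frac\kappa{4v_0}+\frac{v_0+v_1}N+\frac{\kappa v_0}{4v_1N}=\sqrt{\frac\kappa N}+\frac1{\sqrt2}\left(\frac\kappa N\right)^{3/4}.
\tag{49}
$$

By Eq. (4), no other local oscillator or number-conserving receiver improves the leading term.

The gain over the original scheme is large at realistic efficiencies. For $\eta=0.9$ and $\delta=0.02$, Eq. (4) places $N_{\rm opt}$ between $1.8\times10^4$ and $2.9\times10^4$. The leading term of $N_G$ is about $8\times10^7$. In general, the ratio of the two leading terms is $27\kappa^2/(32\delta)$, so it grows as the detectors improve.

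## VII. Conclusion

We have determined the photon number that inefficient detectors must receive for a high-intensity interferometer to approach its loss limit. A displaced squeezed vacuum with one PNRD requires $27\kappa^3/(32\delta^3)$ photons, and neither another single-mode Gaussian state nor another estimator reduces this leading term. The optimum over all inputs and number-conserving receivers is $\kappa/\delta^2$. A binomial state reaches it with one detector, and two squeezed states reach it with two. In both cases the average count is sufficient.

These results concern local estimation in the displacement limit of Eq. (1), with a constraint on the mean photon number and equal loss in all detected modes. Phase-sensitive amplification before the loss [1,8] does not conserve photon number and lies outside the bound. Within these assumptions, squeezed vacuum maximizes the quantum Fisher information but is not the best input for a single lossy counter. The best input is matched to the curvature of the photon number measurement.
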